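\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\bP{\mathbb{P}}
\newcommand\sO{\mathscr{O}}
\newcommand\sF{\mathscr{F}}
\newcommand\sI{\mathscr{I}}
\newcommand\sT{\mathscr{T}}
\newcommand\sHom{\mathscr{H}\!\mathit{om}}
\newcommand\HH{\mathrm{H}}
\newcommand\RR{\mathrm{R}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\Fl{\mathrm{Fl}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\Sym{\mathrm{Sym}}
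\newcommand\ten{\otimes}
\newcommand\by{\times}
\newcommand\eps{\varepsilon}

\begin{document}

\begin{abstract}
We show that in every odd characteristic $p$, an infinite family of projective homogeneous fourfolds for $\Sp_4$ lifts over every ramified extension of the Witt vectors, although none of its members lifts to the Witt vectors modulo $p^2$. This allows us to solve the lifting problem for all varieties $G/P$ of dimension at most five, in any characteristic and over any complete discrete valuation ring. In particular, the least dimension of such a variety with no lift to characteristic zero is five.
\end{abstract}

\title{Ramified lifts of homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

In \cite{Wen} and \cite{HL}, the parabolic subgroup schemes $P$ of a semisimple group $G$ were classified over an algebraically closed field $k$ of characteristic $p\ge 5$; the primes $2$ and $3$ were dealt with by Maccan in \cite{Mac1,Mac2}. When $P$ is not reduced, the smooth projective variety $G/P$ need not have a counterpart in characteristic zero. Such varieties can violate Kodaira vanishing (\cite{HL}, \cite{LR}, \cite{Tot}), and they are a standard source of varieties which do not lift (\cite{Zd2}). This raises the problem of deciding which of them lift, and over which rings.

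In \cite{Sot}, Sotto showed for $p\ge 5$ that almost none of them lift to $W_2(k)$, and conjectured the same for the remaining class, whose stabilisers he calls special. An obstruction over $W_2(k)$ leaves open the possibility of a lift over a ramified ring. We show that this possibility is realised, in the lowest dimension in which there is any obstruction. As far as we know, these are the first varieties $G/P$ shown to lift to characteristic zero but not to $W(k)$.

The varieties concerned are the fourfolds $X_q$, for $q$ a power of an odd prime $p$, obtained by projectivising the pullback of the spinor bundle along the $q$-power Frobenius of the quadric threefold $Q$. The Frobenius of $Q$ lifts neither modulo $p^2$ (\cite{BTLM}) nor to characteristic zero (\cite{PS}), facts which were used in \cite{AZ} to produce non-liftable varieties. However, the spinor bundle extends to the Grassmannian $\Gr(2,4)\supset Q$, so it is enough to lift Frobenius as a morphism from $Q$ to $\Gr(2,4)$. A determinantal identity reduces this to splitting one binary form into two factors of equal degree, and a free parameter in the identity can be adjusted to make the form split over any given ramified ring. The conclusion is that $X_q$ lifts over a complete discrete valuation ring of characteristic zero precisely when that ring is ramified.

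Together with Maccan's classification, this settles the lifting problem for all $G/P$ of dimension at most five, for every $p$. All of them lift to $W(k)$, with three exceptions: for $p$ odd, the varieties $X_q$ and $X_q\by\bP^1$ lift exactly over ramified rings, and for every $p$ there is one family of fivefolds $Y_q$ with no lift to characteristic zero. We do not solve the problem in all dimensions; Remark \ref{higher} describes a family which our construction does not reach.

Section \ref{prelim} collects the results on parabolic subgroups and on deformations which we need, and defines $X_q$ and $Y_q$. The lifts are constructed in Section \ref{construct} (Theorem \ref{lift}). Section \ref{obstruct} contains the obstructions, for $X_q$ over $W_2(k)$ (Proposition \ref{noW2}) and for $Y_q$ over arbitrary rings (Proposition \ref{noY}). These are assembled in Section \ref{classify} to give the classification (Theorem \ref{main}). In Appendix \ref{compare}, we explain how the results relate to the theorem and conjecture of \cite{Sot}.

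\tableofcontents

\section{Homogeneous varieties and their lifts}\label{prelim}

None of the results in this section is new. Fix an algebraically closed field $k$ of characteristic $p>0$. The letter $q$ will denote a power $p^m$ with $m\ge 1$. For a projective $k$-variety defined over $\mathbb{F}_p$, we write $F$ for the $k$-linear endomorphism raising the coordinates to the $q$th power.

\subsection{Parabolic subgroup schemes}

\begin{definition}
By a homogeneous variety we mean a quotient $G/P$, where $G$ is a simply connected semisimple group over $k$, and $P$ is a closed subgroup scheme containing a Borel subgroup $B$. If $P$ is reduced, we call $G/P$ a flag variety. For a simple root $\alpha$, write $P^{\alpha}\supset B$ for the reduced maximal parabolic subgroup whose Levi factor has all the simple roots except $\alpha$.
\end{definition}

Flag varieties, and the projections between them, have smooth projective models over $\Z$.

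\begin{lemma}\label{product}
If $G=G_1\by G_2$, then $P=(P\cap G_1)\by(P\cap G_2)$.
\end{lemma}
\begin{proof}
Let $U_1^-\by U_2^-$ be the unipotent radical of a Borel subgroup opposite to $B$, and let $V$ be its intersection with $P$. A suitable cocharacter of the maximal torus contracts $U_2^-$ and centralises $U_1^-$. Since $V$ is closed and stable under the torus, it is stable under projection to $U_1^-$, and hence is the product of its intersections with the two factors. The intersection of $P$ with the big cell is $V\by B$, so the two groups in the statement agree near the identity. They are equal because $P$ is connected.
\end{proof}

Recall that if $G$ is simple and its Dynkin diagram has an edge of multiplicity $p$, then the Frobenius isogeny of $G$ is a composition of two very special isogenies.

\begin{theorem}\label{maccan}
Let $G$ be simple, and write $P_{\mathrm{red}}=\bigcap_{\alpha\in I}P^{\alpha}$.
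\begin{enumerate}
\item Unless $p=2$ and $G$ has type $G_2$, we have $P=\bigcap_{\alpha\in I}K_{\alpha}P^{\alpha}$, where each $K_{\alpha}$ is the kernel either of an iterated Frobenius isogeny (possibly the identity), or of its composition with a very special isogeny. These kernels are totally ordered by inclusion.
\item If $|I|=1$, then $G/P$ is isomorphic to a flag variety, or else $p=2$ and it is a smooth hyperplane section of the Lagrangian Grassmannian $\mathrm{LG}(3,6)$.
\end{enumerate}
\end{theorem}
\begin{proof}
These are the main results of \cite{Mac1} and \cite{Mac2}. For $p\ge 5$ they are due to \cite{Wen} and \cite{HL}.
\end{proof}

\subsection{Two families}\label{families}

\begin{definition}
Let $\Gr$ be the Grassmannian of rank two quotients of a free module of rank four, and let $U$ be the universal quotient, with generating sections $s_1,\ldots,s_4$. We name the Pl\"ucker coordinates as follows:
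\begin{align*}
x_1&=s_1\wedge s_2, & x_2&=s_1\wedge s_3, & u&=s_1\wedge s_4,\\
y_1&=s_3\wedge s_4, & y_2&=-s_2\wedge s_4, & v&=s_2\wedge s_3.
\end{align*}
Thus $\Gr\subset\bP^5$ is the quadric $x_1y_1+x_2y_2+uv=0$. Let $\iota:Q\to\Gr$ be the hyperplane section $u=v$, and write $z$ for the common value of $u$ and $v$ on $Q$. Setting
$$
a:=x_1y_1,\qquad b:=x_2y_2,
$$
the equation of $Q$ is $z^2+a+b=0$.
\end{definition}

Both schemes are smooth over $\Z$, and $Q$ is the Lagrangian Grassmannian of $\Sp_4$. We regard them as $k$-varieties unless another base is indicated by a subscript. Projective bundles will parametrise quotients of rank one, so that $\bP(U)$ is a partial flag variety of $\SL_4$, and $\bP(\iota^*U)$ is the full flag variety of $\Sp_4$.

\begin{definition}
Define $X_q:=\bP(F^*\iota^*U)$, a $\bP^1$-bundle over $Q$, and $Y_q:=\bP(F^*U)$, a $\bP^1$-bundle over $\Gr$.
\end{definition}

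The next lemma shows that these are homogeneous varieties, for $\Sp_4$ and $\SL_4$ respectively.

\begin{lemma}\label{pullback}
Take an isogeny $\phi:G\to G'$ with kernel $K$, and distinct simple roots $\alpha,\beta$. Put $P'=\phi(P^{\alpha})$ and $P''=\phi(P^{\beta})$. Then
$$
G/(P^{\alpha}\cap KP^{\beta})\cong (G/P^{\alpha})\by_{G'/P'}G'/(P'\cap P'').
$$
\end{lemma}
\begin{proof}
The right-hand side is smooth, and $G(k)$ acts transitively on its points because $P^{\alpha}(k)\to P'(k)$ is surjective. The scheme-theoretic stabiliser of the base point is $P^{\alpha}\cap\phi^{-1}(P'')=P^{\alpha}\cap KP^{\beta}$.
\end{proof}

\subsection{Lifts}

\begin{definition}
Let $R$ be a complete local Noetherian ring with residue field $k$. A lift of a proper $k$-variety $X$ to $R$ is a proper flat $R$-scheme with special fibre $X$. If $R$ is a discrete valuation ring of characteristic zero with uniformiser $\varpi$, we say that $R$ is ramified if $p\in\varpi^2R$. Otherwise, $R\cong W(k)$.
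\end{definition}

All of the lifts which we construct will be smooth and projective. All of our obstructions occur over Artinian rings, so they also exclude formal lifts.

The first part of the following lemma can be found in \cite{CvS} and \cite{LS}.

\begin{lemma}\label{descend}
Let $R$ be a local Artinian ring with residue field $k$.
\begin{enumerate}
\item Let $g:X\to Z$ be a morphism of proper varieties with $g_*\sO_X=\sO_Z$ and $\RR^1g_*\sO_X=0$. If $X_R$ is a lift of $X$, then the sheaf $g_*\sO_{X_R}$ defines a lift of $Z$.
\item Let $Z$ be $\Gr$, or let $p$ be odd and $Z=Q$. If $E$ is a vector bundle on $Z$ and $\bP(E)$ lifts to $R$, then $E$ lifts to a vector bundle on $Z_R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\sF_R$ be an $R$-flat coherent sheaf on $X_R$ whose reduction $\sF$ has $\RR^1g_*\sF=0$. By induction on length, $\RR^1g_*(\sF_R\ten_RM)=0$ for all finite $R$-modules $M$. The functor $M\mapsto g_*(\sF_R\ten_RM)$ is therefore exact, so $g_*\sF_R$ is flat over $R$, with reduction $g_*\sF$. Taking $\sF_R=\sO_{X_R}$ gives (1).

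In (2), $Z$ is a quadric of dimension at least three whose partial derivatives span the linear forms. The normal and Euler sequences then give $\HH^1(Z,\sT_Z)=0$, so the lift of $Z$ provided by (1) is isomorphic to $Z_R$. Since $\HH^2(\bP(E),\sO)=0$, the tautological line bundle lifts, and we apply the previous paragraph to this lift.
\end{proof}

\section{Constructing ramified lifts}\label{construct}

Throughout this section $p$ is odd, and we write $q=2r+1$. Our aim is to lift the morphism
$$
f:=\iota\circ F:Q\to\Gr,
$$
which is given by the six forms $(x_1^q,y_1^q,x_2^q,y_2^q,z^q,z^q)$. Describing a rank two bundle with four generators by a solution of the Pl\"ucker equation is a standard device, used with Frobenius powers in \cite{KPR}.

\subsection{A determinantal identity}

\begin{definition}\label{Phi}
Given a ring $R$ and $w\in R$, define binary forms in $R[a,b]$ by
$$
\ell:=a-w^2b,\qquad \Phi:=a^{q-2}\ell^2+(1+w^2)^2b^q.
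$$
\end{definition}

Since $q$ is odd, $\Phi$ is divisible by $a+b$.

\begin{lemma}\label{identity}
Assume that we have forms $S,C\in R[a,b]$, of degrees $r$ and $r-1$, with
$$
\Phi=(a+b)(S^2-\ell^2C^2).
$$
Define forms of degree $q$ on $Q_R$ by
$$
\begin{pmatrix}\tilde x_1&h\\ h&\tilde y_1\end{pmatrix}:=
\begin{pmatrix}x_1&wx_2\\ wy_2&y_1\end{pmatrix}
\begin{pmatrix}x_1^{q-2}&zC\\ zC&y_1^{q-2}\end{pmatrix}
\begin{pmatrix}x_1&wy_2\\ wx_2&y_1\end{pmatrix},
$$
$$
\tilde x_2:=x_2^q,\qquad \tilde y_2:=(1+w^2)^2y_2^q,\qquad \tilde u:=zS+h,\qquad \tilde v:=zS-h.
$$
Then $\tilde x_1\tilde y_1+\tilde x_2\tilde y_2+\tilde u\tilde v=0$ on $Q_R$.
\end{lemma}
\begin{proof}
The two outer matrices have determinant $\ell$, so
$$
\tilde x_1\tilde y_1-h^2=\ell^2(a^{q-2}-z^2C^2).
$$
Adding $\tilde x_2\tilde y_2=(1+w^2)^2b^q$ and $\tilde u\tilde v+h^2=z^2S^2$, we get
$$
\tilde x_1\tilde y_1+\tilde x_2\tilde y_2+\tilde u\tilde v=\Phi+z^2(S^2-\ell^2C^2),
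$$
which vanishes because $z^2=-(a+b)$.
\end{proof}

\subsection{Factorising binary forms}

Now let $R$ be a ramified complete discrete valuation ring of characteristic zero, with residue field $k$ and uniformiser $\varpi$.

\begin{lemma}\label{weierstrass}
Let $\Psi(t)=t^{2r}-\varpi^2\Theta(t)$, where $\Theta\in R[t]$ has degree less than $2r$ and $\Theta(0)$ is a unit. Then $\Psi=\Psi_+\Psi_-$ for monic polynomials $\Psi_{\pm}\in R[t]$ of degree $r$, both congruent to $t^r$ modulo $\varpi$.
\end{lemma}
\begin{proof}
Since $k$ is algebraically closed of odd characteristic, Hensel's lemma gives $\theta\in R[[t]]$ with $\theta^2=\Theta$. Thus
$$
\Psi=(t^r+\varpi\theta)(t^r-\varpi\theta).
$$
By Weierstrass preparation, $t^r\pm\varpi\theta$ is a unit multiple of a distinguished polynomial $\Psi_{\pm}$ of degree $r$. As $\Psi$ is itself distinguished, uniqueness of the preparation gives $\Psi=\Psi_+\Psi_-$.
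\end{proof}

\begin{proposition}\label{factor}
There exist $w\in\varpi R$ and forms $S,C$ satisfying the hypothesis of Lemma \ref{identity}, with $S\equiv(-a-b)^r$ and $C\equiv 0$ modulo $\varpi$.
\end{proposition}
\begin{proof}
Since $R$ is ramified, $q/\varpi^2\in R$. As $q-2$ is a unit, we may choose $\gamma\in R$ such that $q/\varpi^2+(q-2)\gamma^2$ is a unit. Put $w:=\gamma\varpi$, and
$$
\Psi(t):=\Phi(t-1,1)/t,
$$
which is monic of degree $2r$. Both $p$ and $w^2$ lie in $\varpi^2R$, so $\Phi\equiv a^q+b^q\equiv(a+b)^q$ modulo $\varpi^2$, and hence $\Psi\equiv t^{2r}$ modulo $\varpi^2$. Moreover
$$
\Psi(0)=\frac{\partial\Phi}{\partial a}(-1,1)=(q-2)(1+w^2)^2+2(1+w^2)=(1+w^2)\bigl(q+(q-2)w^2\bigr),
$$
which is a unit multiple of $\varpi^2$ by the choice of $\gamma$.

We may therefore apply Lemma \ref{weierstrass}. After homogenising and multiplying both factors by $(-1)^r$, this gives forms $\Phi_{\pm}\in R[a,b]$ of degree $r$ with
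$$
\Phi=(a+b)\Phi_+\Phi_-,\qquad \Phi_{\pm}\equiv(-a-b)^r\pmod{\varpi}.
$$
The ratio $\Phi_+(w^2,1)/\Phi_-(w^2,1)$ is congruent to $1$, so has a square root $\mu\equiv 1$. Replacing $\Phi_{\pm}$ with $\mu^{\mp1}\Phi_{\pm}$, we may assume that the two factors agree at $(w^2,1)$. Then $\ell$ divides $\Phi_+-\Phi_-$, and we set
$$
S:=\frac{\Phi_++\Phi_-}{2},\qquad C:=\frac{\Phi_+-\Phi_-}{2\ell}.\qedhere
$$
\end{proof}

\subsection{The lifting theorem}

\begin{theorem}\label{lift}
Let $p$ be odd, and let $R$ be any ramified complete discrete valuation ring of characteristic zero with residue field $k$. Then $f$ lifts to a morphism $f_R:Q_R\to\Gr_R$, and $\bP(f_R^*U)$ is a smooth projective lift of $X_q$ to $R$.
\end{theorem}
\begin{proof}
Apply Lemma \ref{identity} to the data of Proposition \ref{factor}. Modulo $\varpi$ we have $w=0$ and $C=0$, so $h=0$, while $zS=z(z^2)^r=z^q$. Thus
$$
(\tilde x_1,\tilde y_1,\tilde x_2,\tilde y_2,\tilde u,\tilde v)\equiv(x_1^q,y_1^q,x_2^q,y_2^q,z^q,z^q)\pmod{\varpi}.
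$$
The common zero locus of these forms is proper over $R$ and misses the special fibre, so it is empty. They therefore define a morphism $Q_R\to\bP^5_R$ lifting $f$, and this factors through $\Gr_R$ by Lemma \ref{identity}.
\end{proof}

\begin{example}
Taking $w=0$ gives a model over a number ring. Let $K\subset\Q(e^{2\pi i/p})$ be the quadratic subfield. The Galois group of $K$ has two orbits of equal size on the primitive $p^i$th roots of unity, for each $i\ge1$. Selecting one orbit for each $i\le m$, we get
$$
a^q+b^q=(a+b)\prod_{\zeta^q=1,\ \zeta\ne1}(a+\zeta b)=(a+b)\Phi_+\Phi_-,
$$
with $\Phi_{\pm}\in\sO_K[a,b]$ of degree $r$, normalised to have leading coefficient $(-1)^r$. The forms
$$
(x_1^q,\ y_1^q,\ x_2^q,\ y_2^q,\ z\Phi_+,\ z\Phi_-)
$$
satisfy the Pl\"ucker equation and have no common zero on $Q_{\sO_K}$. At the prime above $p$ they reduce to the forms defining $f$. Hence $X_q$ is a geometric fibre of a scheme which is smooth and projective over the whole of $\sO_K$.
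\end{example}

\section{Obstructions}\label{obstruct}

\subsection{The fourfolds modulo $p^2$}

Assume that $p$ is odd, and write $E:=f^*U$, with generating sections $\sigma_i:=f^*s_i$. A lift of $E$ need not obviously come with lifts of these sections, so we use a torus action to compare the obstructions for $E$ and for $f$.

Let $T\subset\Sp_4$ be the maximal torus for which $s_1,s_2,s_3,s_4$ have weights $\eps_1,\eps_2,-\eps_2,-\eps_1$. Then $x_1,x_2,z$ have weights $\eps_1+\eps_2,\ \eps_1-\eps_2,\ 0$, and the weight of $y_i$ is opposite to that of $x_i$. The morphism $f$ is equivariant if we let $\Sp_4$ act on its target through the $q$-power Frobenius. In particular $E$ is $\Sp_4$-equivariant, and the weight of $\sigma_i$ is $q$ times that of $s_i$.

\begin{lemma}\label{weights}
None of the weights $\pm q\eps_1,\pm q\eps_2$ occurs in $\HH^1(Q,E)$.
\end{lemma}
\begin{proof}
These weights form a single orbit for the Weyl group, so we need only consider $-q\eps_1$. Call the coefficient of $\eps_1$ in a weight its level. Thus $x_i,z,y_i$ have levels $1,0,-1$, and $\sigma_4$ has level $-q$.

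The zero scheme $D$ of $\sigma_4$ is supported on the line $y_1=y_2=z=0$. The chart $x_1\ne0$ of $Q$ is an affine space with coordinates $x_2/x_1,\ z/x_1,\ y_2/x_1$, of levels $0,-1,-2$, and on it $D$ is defined by the $q$th powers of the last two coordinates. The sheaf $\sO(q)$ is generated there by $x_1^q$, of level $q$. The same description holds on the chart $x_2\ne0$ with the indices exchanged, and these two charts cover $D$. Hence every weight of $\HH^0(\sO_D(q))$ has level at least
$$
q-3(q-1)>-2q.
$$
The same is true of $\HH^1(\sI_D(q))$, which is a quotient of $\HH^0(\sO_D(q))$ because $\HH^1(Q,\sO(q))=0$.

Now consider the Koszul sequence
$$
0\to\sO_Q\xrightarrow{\ \sigma_4\ }E\xrightarrow{\ \wedge\sigma_4\ }\sI_D(q)\to0.
$$
Since $\HH^1(Q,\sO)=0$, it gives an injection $\HH^1(Q,E)\to\HH^1(\sI_D(q))$ which lowers levels by $q$. Therefore $\HH^1(Q,E)$ has no weight of level $-q$.
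\end{proof}

The next calculation is of the kind used in \cite{Zd1} to test whether the Frobenius of a hypersurface lifts.

\begin{lemma}\label{mapobs}
The obstruction $o(f)\in\HH^1(Q,f^*\sT_{\Gr})$ to lifting $f$ to a morphism $Q_{W_2(k)}\to\Gr_{W_2(k)}$ is non-zero, and has weight $0$.
\end{lemma}
\begin{proof}
The forms $(x_1^q,y_1^q,x_2^q,y_2^q,z^q,z^q)$ define a morphism $\tilde f:Q_{W_2(k)}\to\bP^5_{W_2(k)}$. Under $\tilde f$, the Pl\"ucker form pulls back to
$$
a^q-(a+z^2)^q+z^{2q}=-p\Delta,\qquad \Delta:=\sum_{j=1}^{q-1}\frac1p\binom qj a^{q-j}z^{2j}.
$$
Consider the $T$-equivariant normal sequence
$$
0\to f^*\sT_{\Gr}\to f^*\sT_{\bP^5}\to\sO_Q(2q)\to0,
$$
with connecting homomorphism $\partial$. Local lifts of $f$ with values in $\Gr$ are obtained by modifying $\tilde f$ by $p\nu$, for $\nu$ a local section of $f^*\sT_{\bP^5}$ mapping to $\Delta$. Thus $o(f)=\pm\partial(\Delta)$, which has weight $0$.

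By the Euler sequence and the vanishing of $\HH^1(Q,\sO)$, the kernel of $\partial$ is the part of degree $2q$ of the ideal $J=(x_1^q,y_1^q,x_2^q,y_2^q,z^q)$ in the homogeneous coordinate ring of $Q$. The weight $0$ part of this ring is the polynomial ring $k[a,z]$. The only monomial of degree $q$ whose weight is opposite to that of $x_i^q$ is $y_i^q$, and vice versa. So the weight $0$ part of $J_{2q}$ is spanned by $a^q$, by $b^q=-a^q-z^{2q}$, and by multiples of $z^q$. It is thus contained in the ideal $(a^q,z^q)$ of $k[a,z]$.

On the other hand, for $j=q/p$ the coefficient of $a^{q-j}z^{2j}$ in $\Delta$ is $\binom{q-1}{j-1}$, which is prime to $p$. As $0<2j<q$, this monomial does not lie in $(a^q,z^q)$, so $\partial(\Delta)\ne0$.
\end{proof}

\begin{proposition}\label{noW2}
If $p$ is odd, then neither $X_q$ nor $X_q\by\bP^1$ lifts to $W_2(k)$.
\end{proposition}
\begin{proof}
If either variety lifts, then Lemma \ref{descend} gives a lift $\tilde E$ of $E$ to $Q_{W_2(k)}$. On the members of an affine open cover, lift the four sections $\sigma_i$ to $\tilde E$; this gives local lifts of $f$. On overlaps, the differences between the lifted sections form a cocycle in $\sHom(\sO^4,E)$. Its image under the natural surjection
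$$
\sHom(\sO^4,E)\to\sHom(\ker(\sO^4\to E),E)=f^*\sT_{\Gr}
$$
represents $o(f)$, up to sign.

This surjection is $T$-equivariant when the basis of $\sO^4$ is given the weights of the $\sigma_i$. By Lemma \ref{weights}, the weight $0$ does not occur in $\HH^1(Q,\sHom(\sO^4,E))$, and hence not in its image. This contradicts Lemma \ref{mapobs}.
\end{proof}

\subsection{The fivefolds over arbitrary rings}

We now allow any prime $p$.

\begin{proposition}\label{noY}
If $Y_q$ lifts to a local Artinian ring $R$ with residue field $k$, then $p=0$ in $R$.
\end{proposition}
\begin{proof}
By Lemma \ref{descend}, the bundle $F^*U$ lifts to a bundle $E_R$ on $\Gr_R$. Write $\pi:\Fl=\bP(U)\to\Gr$ for the projection, and
$$
0\to N\to\pi^*U\to L\to0
$$
for the tautological sequence. The sections $s_i$ of $L$ define a $\bP^2$-bundle $\Fl\to\bP^3$, on whose fibres $L$ is trivial and $N$ is $\sO(1)$. Since $\sO_{\bP^2}(-q)$ has no cohomology in degrees $0$ and $1$, we have $\HH^1(\Fl,L^q\ten N^{-q})=0$.

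Over $k$, Frobenius pullback makes $\pi^*F^*U$ an extension of $L^q$ by $N^q$. The obstructions to lifting the quotient $L^q$ to a quotient of $\pi^*E_R$, through successive small extensions, lie in the group which we have just shown to vanish. Line bundles on $\Fl$ have unique lifts because $\HH^1(\Fl,\sO)=0$, so on $\Fl_R$ we obtain an exact sequence
$$
0\to N^q\to\pi^*E_R\to L^q\to0.
$$
This does not split on any closed fibre of $\pi$, since the middle term is trivial there.

The relative canonical bundle of $\pi$ is $\omega=N\ten L^{-1}=L^{-2}\ten\pi^*\det U$. By relative duality, the extension class gives a section of $\RR^1\pi_*\omega^q=(\pi_*\omega^{1-q})^{\vee}$, or in other words a homomorphism
$$
\xi:\Sym^{2q-2}U\ten(\det U)^{1-q}\to\sO_{\Gr_R},
$$
which is non-zero at every closed point.

Now $\Gr_R$ is the quotient by $\GL_2$ of the scheme of $2\by4$ matrices of rank two. The matrices of lower rank have codimension three, so functions on this scheme extend to the whole space of matrices. Hence $\xi$ corresponds to a $\GL_2$-equivariant polynomial map from that space to the dual of $\Sym^{2q-2}(R^2)\ten\det^{1-q}$. The scalars $\mathbb{G}_m$ act trivially on the target, so this map is constant. We may thus regard $\xi$ as a linear functional on binary forms of degree $2q-2$, invariant under the group scheme $\SL_2$, and non-zero over $k$.

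Write $e_1,e_2$ for the basis of $R^2$. Invariance under the diagonal torus means that $\xi$ kills all monomials except $e_1^{q-1}e_2^{q-1}$, on which its value must be a unit. Take $j=q/p$, and apply the substitution $e_1\mapsto e_1+e_2$ to $e_1^{q-1+j}e_2^{q-1-j}$. Invariance then implies that
$$
\binom{q-1+j}{j}=p\binom{q+j-1}{j-1}
$$
vanishes in $R$. The last binomial coefficient is congruent to $1$ modulo $p$ by Lucas' theorem, so $p=0$ in $R$.
\end{proof}

\section{Homogeneous varieties of dimension at most five}\label{classify}

\begin{proposition}\label{simple}
Let $G$ be simple, and let $X=G/P$ have dimension at most five. Then either $X$ has a smooth projective lift to $W(k)$, or $p$ is odd and $X\cong X_q$, or $X\cong Y_q$.
\end{proposition}
\begin{proof}
Take $I$ as in Theorem \ref{maccan}. If $|I|\le1$, then $X$ is a flag variety or a smooth hyperplane section of one, so it lifts.

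If $|I|\ge2$, then counting positive roots shows that $|I|=2$ and that $G$ is $\SL_3$, $\Sp_4$ or $\SL_4$, with $X$ of dimension $3$, $4$ or $5$ respectively. By Theorem \ref{maccan}, we may write $P=K_{\alpha}P^{\alpha}\cap K_{\beta}P^{\beta}$ with $K_{\alpha}\subset K_{\beta}$. Replacing $G$ with $G/K_{\alpha}$, which has the same type, we may assume that $K_{\alpha}$ is trivial. If $K_{\beta}$ is also trivial, then $X$ is a flag variety, so assume that it is not.

By Lemma \ref{pullback}, $X$ is the pullback of a projection of flag varieties along the morphism
$$
\phi:Z=G/P^{\alpha}\to Z'
$$
induced by the isogeny $G\to G/K_{\beta}$. In particular, $X$ lifts whenever $\phi$ does. The possibilities for $Z$ are $\bP^2$, $\bP^3$, $Q$ and $\Gr$.

First exclude the case where $p=2$ and $G=\Sp_4$. Then $Z'=Z$ and $\phi=F$, for some $q$. If $Z$ is a projective space, then raising coordinates to the $q$th power lifts $\phi$ to $\Z$. If $Z=Q$, then $p$ is odd and $X\cong X_q$. If $Z=\Gr$, then $X\cong Y_q$, the two choices of $\beta$ being exchanged by the diagram automorphism.

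Finally, let $p=2$ and $G=\Sp_4$. The very special isogenies induce the morphisms
\begin{align*}
\phi_1:Q&\to\bP^3,& (x_1,y_1,x_2,y_2,z)&\mapsto(x_1,y_1,x_2,y_2),\\
\phi_2:\bP^3&\to Q,& (x_1,y_1,x_2,y_2)&\mapsto(x_1^2,y_1^2,x_2^2,y_2^2,a+b),
\end{align*}
whose compositions in either order are Frobenius, and $\phi$ is an alternating composition of these. Both $\phi_1$ and the Frobenius $\phi_1\phi_2$ of $\bP^3$ lift to $\Z$, so $\phi$ lifts if $Z'=\bP^3$. If $Z'=Q$, then $\phi=\phi_2\psi$ for a morphism $\psi:Z\to\bP^3$ which lifts, and $X=\bP(\psi^*(\iota\phi_2)^*U)$. It only remains to observe that $\iota\phi_2:\bP^3\to\Gr$ is lifted to $\Z$ by the forms
$$
(x_1^2,\ y_1^2,\ x_2^2,\ -y_2^2,\ b+a,\ b-a).\qedhere
$$
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a homogeneous variety of dimension at most five over $k$, and let $R$ be a complete discrete valuation ring of characteristic zero with residue field $k$.
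\begin{enumerate}
\item If $p$ is odd and $X$ is isomorphic to $X_q$ or $X_q\by\bP^1$ for some $q$, then $X$ lifts to $R$ if and only if $R$ is ramified.
\item If $X\cong Y_q$ for some $q$, then $X$ does not lift to $R$.
\item In all other cases, $X$ lifts to $R$.
\end{enumerate}
Whenever a lift exists, it can be taken to be smooth and projective.
\end{theorem}
\begin{proof}
For (1), combine Theorem \ref{lift} with Proposition \ref{noW2}. For (2), apply Proposition \ref{noY} to the ring $R/p\varpi R$.

By Lemma \ref{product}, $X$ is a product of homogeneous varieties for simple groups. If one factor is $Y_q$, or is $X_q$ with $p$ odd, then for reasons of dimension we are in case (2) or (1). Otherwise every factor lifts to $W(k)$ by Proposition \ref{simple}, and base change to $R$ gives (3).
\end{proof}

\begin{corollary}
Every homogeneous variety of dimension at most four lifts to $W(k)[\sqrt p]$. In every characteristic $p>0$, the least dimension of a homogeneous variety with no lift to characteristic zero is five.
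\end{corollary}

\begin{remark}\label{higher}
The fourfold $X_q$ is the case $n=2$ of a series of homogeneous varieties for $\SO_{2n+1}$, parametrising a point $x$ of the quadric of dimension $2n-1$ together with a maximal linear subspace of the quadric containing $F(x)$. Such a variety would lift if Frobenius could be lifted as a morphism to the quadric of dimension $2n$. For $n\ge3$, the form $a^q+b^q$ is replaced by a form in $n$ variables, and we have no analogue of Proposition \ref{factor}. We do not know whether these varieties, which have dimension at least eight, lift to characteristic zero when $p$ is odd.
\end{remark}

\appendix

\section{Comparison with \cite{Sot}}\label{compare}

Assume that $p\ge5$ and that $G$ is simple. In the notation of Theorem \ref{maccan}, the width of $P$ in the sense of \cite{Sot} is the number of distinct kernels $K_{\alpha}$. The subgroup $P$ is special if the smallest kernel occurs for only one root $\alpha$, and deleting $\alpha$ leaves the Dynkin diagram connected. The Main Theorem of \cite{Sot} says that $G/P$ is unobstructed if $P$ has width at most $1$, and that it does not lift to $W_2(k)$ if $P$ has width at least $2$ and is not special. It is conjectured there that the second conclusion also holds for special $P$ of width at least $2$.

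The stabiliser of $Y_q$ has width $2$ and is not special. Thus Proposition \ref{noY} is due to Sotto when $p\ge5$ and $R=W_2(k)$; for Theorem \ref{main} we need it for all primes and for ramified rings. Obstructions valid over every ring with $p\ne0$ were obtained for other homogeneous varieties by Zdanowicz in \cite{Zd2}, also by passing from a projective bundle to the underlying vector bundle.

The stabiliser of $X_q$ has width $2$ and is special, so Proposition \ref{noW2} confirms the conjecture for this family. Theorem \ref{lift} shows that, for the same family, the conclusion fails once $W_2(k)$ is replaced with any ramified discrete valuation ring.

Finally, the stabilisers in the proof of Proposition \ref{simple} for which $Z$ is a projective space are also special of width $2$, but the corresponding varieties lift to $\Z$. They should therefore be excluded from the conjecture. The simplest of them is the familiar hypersurface $\sum_i\xi_i^q\eta_i=0$ in $\bP^2\by\bP^2$.

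\end{document}
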